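\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
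\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Wstar}{\mathrm{W}^*}

\begin{document}
\title{Unitary dual functors for rigid tensor $\Cstar$ categories\\ with arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penneys classified the unitary dual functors on a rigid tensor $\Cstar$ category for which $\End(1)$ is finite dimensional.
We remove this hypothesis.
In general, unitary dual functors correspond to pseudounitary pivotal structures, and to those homomorphisms from a universal grading groupoid to $\bbR_{>0}$ for which two explicit families of scalar functions are continuous.
For $\Wstar$ categories these are exactly the continuous homomorphisms, so a canonical balanced unitary dual functor always exists.
We deduce the conjecture of Bartels, Douglas and Henriques that the Haagerup $L^2$-space is functorial for finite homomorphisms of arbitrary von Neumann algebras.
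For $\Cstar$ categories existence can fail: the dualizable correspondences over the algebra of convergent sequences admit no pivotal structure.
Nevertheless, every rigid tensor $\Cstar$ category has a canonical bi-involutive structure.
\end{abstract}

\section{Introduction}

Let $\cC$ be a rigid tensor $\Cstar$ category.
A \emph{dual} of $c\in\cC$ is a triple $D=(c^\vee,\ev,\coev)$ in which $\ev:c^\vee\otimes c\to1$ and $\coev:1\to c\otimes c^\vee$ solve the zig-zag equations.
A choice of one dual for each object determines a \emph{dual functor} $\vee$, with a tensorator $\nu_{a,b}:b^\vee\otimes a^\vee\to(a\otimes b)^\vee$.
The dual functor is \emph{unitary} if it commutes with $\dag$ and $\nu$ is unitary.
Two dual functors are related by a canonical isomorphism, and they are \emph{unitarily equivalent} if this isomorphism is unitary.
A \emph{pivotal structure} is a monoidal natural isomorphism $\varphi:\id\Rightarrow\vee\circ\vee$.
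We call it \emph{pseudounitary} if its left trace satisfies $\tr_L^\varphi(f^\dag f)\geq0$ for all $f$.\footnote{For semisimple $\cC$, this amounts to positivity of the dimensions of simple objects \cite[\S3.1]{Pen20}.}

The existence and classification of unitary dual functors depend on the \emph{center} $Z:=\End(1)=C(\Omega)$, where $\Omega$ is a compact Hausdorff space.
For $Z=\bbC$, the standard solutions of Longo and Roberts \cite{LR97} form a unitary dual functor; see also \cite{Yam04}.
Finite dimensional centers were treated in \cite{BDH14,GL19}.
In that case Penneys \cite[Thm.~A]{Pen20} proved that unitary dual functors, pseudounitary pivotal structures, and homomorphisms from the universal grading groupoid to $\bbR_{>0}$ are all in bijection.

If $Z$ is infinite dimensional, then $\cC$ is not semisimple, and it may have no simple objects.
This happens, for instance, for bimodules over an operator algebra with infinite dimensional center.
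Zito \cite{Zit07} showed that the morphism spaces are then continuous fields with finite dimensional fibers.
He studied tensor products of the fibers under an extra hypothesis, and gave some conditions for the existence of standard solutions.
Bartels, Douglas and Henriques left the functoriality of $L^2$ as a conjecture because they had no normalized duals for general centers \cite[Conj.~6.17]{BDH14}.
The problem of finding functorial duals beyond finite dimensional centers is raised again in \cite[\S2.1]{GY20}; see also \cite[Problem~4.2]{Gio19}.

We classify unitary dual functors with no hypothesis on $Z$.
We attach to $\cC$ a semisimple \emph{fiber 2-category} whose objects are the points of $\Omega$.
Let $S$ be its set of simple 1-morphisms up to isomorphism, and let $\cU$ be its universal grading groupoid.
Both carry natural topologies.
Each $s\in S$ has two endpoints $\ell(s),r(s)\in\Omega$ and a dimension $d(s)\geq1$, and each $f\in\End(c)$ has a value $f(s)$, which is a finite matrix.
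For a dual $D$ of $c$, let $\rho_D(s)\geq0$ be the contribution of $s$ to the loop $\coev^\dag\coev$, as defined in \eqref{eq:rho}.
We call a homomorphism $\pi:\cU\to\bbR_{>0}$ \emph{admissible} if the finite sums
\begin{equation}\label{eq:admissible}
y\longmapsto\sum_{r(s)=y}\pi(s)^{1/2}\,d(s)\Tr f(s)
\qquad\text{and}\qquad
y\longmapsto\sum_{r(s)=y}\pi(s)\,\rho_D(s)
\end{equation}
are continuous on $\Omega$ for every $c\in\cC$, every $f\in\End(c)$, and one (equivalently, every) dual $D$ of $c$.

\begin{thmalpha}\label{thm:A}
For every rigid tensor $\Cstar$ category $\cC$, the following sets are canonically in bijection:
\begin{enumerate}[(1)]
\item equivalence classes of pseudounitary pivotal structures;
\item unitary equivalence classes of unitary dual functors;
\item admissible homomorphisms $\pi:\cU\to\bbR_{>0}$.
\end{enumerate}
They are nonempty if and only if $\cC$ has a pivotal structure, and then they are torsors for the group of continuous homomorphisms $\cU\to\bbR_{>0}$.
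Arbitrary pivotal structures are classified by pairs consisting of an admissible $\pi$ and a continuous homomorphism $\cU\to U(1)$.
\end{thmalpha}

When $\Omega$ is finite, every $\pi$ is admissible, and we recover Penneys' theorem.
Following his terminology, we call a unitary dual functor \emph{balanced} if $\pi=1$.
The next theorem shows that his classification keeps its form for all $\Wstar$ categories.

\begin{thmalpha}\label{thm:B}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item every $\End(c)$ is a von Neumann algebra;
\item every $\cC(1\to c)$ is a finitely generated $Z$-module;
\item $z\otimes\id_c=\id_c\otimes z$ for all $z\in Z$ and $c\in\cC$, and the fiber over each point of $\Omega$ is amenable (for example, a fusion category).
\end{enumerate}
Then $\cC$ has a balanced unitary dual functor, unique up to unitary equivalence, and the unitary dual functors on $\cC$ are classified by the continuous homomorphisms $\cU\to\bbR_{>0}$.
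\end{thmalpha}

Both theorems hold for $\Cstar$ 2-categories as well.
A normal unital $*$-homomorphism $A\to B$ of von Neumann algebras is called \emph{finite} if the bimodule ${}_AL^2B_B$ has a dual.

\begin{coralpha}[{\cite[Conj.~6.17]{BDH14}}]\label{cor:C}
The functor $A\mapsto L^2A$ of \cite{BDH14} extends to a functor from all von Neumann algebras and finite homomorphisms to Hilbert spaces and bounded linear maps.
\end{coralpha}

One might hope that Theorem \ref{thm:B} needs no hypothesis.
This is false, so admissibility cannot be replaced by continuity in Theorem \ref{thm:A}.

\begin{thmalpha}\label{thm:D}
Let $A$ be the $\Cstar$-algebra of convergent sequences.
\begin{enumerate}[(1)]
\item On the category of dualizable $A$-$A$ correspondences there is no natural isomorphism $\id\Rightarrow\vee\circ\vee$, monoidal or not. In particular there is no unitary dual functor.
\item Some $\cC$ with center $A$ has a dual functor commuting with $\dag$, but no pivotal structure.
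\item Some $\cC$ with center $A$ has unitary dual functors, but no balanced one.
\end{enumerate}
\end{thmalpha}

Penneys also showed that all unitary dual functors induce equivalent bi-involutive structures \cite[Cor.~B]{Pen20}.
This structure exists even when there is no unitary dual functor to induce it.

\begin{thmalpha}\label{thm:E}
Every rigid tensor $\Cstar$ category has a bi-involutive structure which is canonical up to canonical unitary equivalence, and every unitary dual functor induces this structure.
\end{thmalpha}

Several of our tools are borrowed.
The inequality in Lemma \ref{lem:duals}(1) and the finite dimensionality of the fibers are in \cite{LR97,Zit07}.
The density $\Delta_D$ of \S\ref{sec:density} is an analog of the Woronowicz character \cite{NT13}, and similar operators appear in \cite{Hos23}.
The frame sums in the proof of Theorem \ref{thm:B} are modeled on Watatani's index \cite{Wat90}.
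The proof of Theorem \ref{thm:E} imitates the construction of the unitary antipode of a compact quantum group.

\section{Fibers}

Throughout, $\cC$ is a small strict monoidal $\Cstar$ category in which finite orthogonal direct sums exist, projections split, and every object has a dual.
We write $\cC(a\to b)$ for morphism spaces and $\End(c)=\cC(c\to c)$.

For a rigid $\Cstar$ 2-category, read `1-morphism' for `object', let $\Omega$ be the disjoint union of the spectra of the centers, and form tensor products only when they are defined.
Each 1-morphism involves just one compact piece of $\Omega$ on the left and one on the right, so the proofs are unchanged.

\subsection{Duals and their traces}

For a dual $D=(c^\vee,\ev,\coev)$ of $c$ and $f\in\End(c)$, define elements of $Z$ by
$$
L_D(f):=\ev(\id\otimes f)\ev^\dag,\qquad R_D(f):=\coev^\dag(f\otimes\id)\coev.
$$
Note that $L_D(f\otimes z)=L_D(f)z$ for $z\in Z$.
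Given duals of $a$ and $b$, the \emph{transpose} of $f:a\to b$ is determined by $\ev_a(f^\vee\otimes\id)=\ev_b(\id\otimes f)$.
The \emph{comparison map} between two duals $D,D'$ of $c$ is the transpose $\zeta$ of $\id_c$, so that $\ev'=\ev(\zeta\otimes\id)$.
The two duals are \emph{unitarily equivalent} if $\zeta$ is unitary.

Besides direct sums, we use three operations on duals. Here $g\in\End(c)$ is invertible.
\begin{align*}
gD&:=\big(c^\vee,\ \ev(\id\otimes g^\dag),\ ((g^\dag)^{-1}\otimes\id)\coev\big)&&\text{is a dual of }c,\\
D_a\otimes D_b&:=\big(b^\vee\otimes a^\vee,\ \ev_b(\id\otimes\ev_a\otimes\id),\ (\id\otimes\coev_b\otimes\id)\coev_a\big)&&\text{is a dual of }a\otimes b,\\
D^\dag&:=(c,\ \coev^\dag,\ \ev^\dag)&&\text{is a dual of }c^\vee.
\end{align*}
For the dual functor given by duals $(D_c)_{c\in\cC}$, the tensorator $\nu_{a,b}$ compares $D_a\otimes D_b$ with $D_{a\otimes b}$.
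We write $\kappa_c:c\to c^{\vee\vee}$ for the map comparing $D_c^\dag$ with $D_{c^\vee}$. Thus
\begin{equation}\label{eq:kappa}
\ev_{c^\vee}(\kappa_c\otimes\id)=\coev_c^\dag,\qquad \coev_{c^\vee}=(\id\otimes\kappa_c)\ev_c^\dag.
\end{equation}

\begin{lem}\label{lem:duals}
Let $D$ and $D'$ be duals of $c$.
\begin{enumerate}[(1)]
\item If $f\geq0$ in $\End(c)$, then $f\leq\|\coev\|^2\id_c\otimes L_D(f)$ and $f\leq\|\ev\|^2R_D(f)\otimes\id_c$.
\item If $\xi:1\to c^\vee\otimes b$ satisfies $\ev(\id\otimes g)\xi=0$ for all $g:b\to c$, then $\xi=0$.
\item $D$ and $D'$ are unitarily equivalent if and only if $L_D=L_{D'}$.
\item $D'$ is unitarily equivalent to $gD$ for some invertible $g$.
\end{enumerate}
\end{lem}
\begin{proof}
The zig-zag equations give $f=(\id\otimes\ev)(\coev\coev^\dag\otimes f)(\id\otimes\ev^\dag)$.
Since $\coev\coev^\dag\leq\|\coev\|^2$, the first inequality in (1) follows. The second is its mirror image.
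For (2), choose $g$ with $\ev(\id\otimes g)=\xi^\dag$.

We have $L_{D'}(f)=\ev(\id\otimes f)(\zeta\zeta^\dag\otimes\id)\ev^\dag$.
By (2), this equals $L_D(f)$ for all $f$ exactly when $\zeta\zeta^\dag=\id$, which proves (3).
Taking $g$ with $(g^\dag)^\vee=(\zeta\zeta^\dag)^{1/2}$ gives $L_{gD}=L_{D'}$, which proves (4).
\end{proof}

\begin{fact}[{\cite{LR97,Yam04}}]\label{fact:LR}
In a $\Cstar$ 2-category with direct sums and subobjects, subobjects of dualizable 1-morphisms are dualizable.
Suppose that all units are simple.
Then every dualizable 1-morphism is a finite sum $m=\bigoplus_sH_s\otimes s$ of simple ones, and it has a \emph{standard} dual, unique up to unitary equivalence.
For this dual,
$$
L(f)=R(f)=\tr(f):=\sum_sd(s)\Tr f(s),\qquad f=(f(s))_s\in\End(m)=\bigoplus_sB(H_s),
$$
where $d(s)\geq1$ is the dimension of $s$.
Standard duals are closed under $\oplus$, $\otimes$ and $\dag$, and transposition with respect to them commutes with $\dag$.
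\end{fact}

\subsection{The fiber 2-category}

For $y\in\Omega$, let $J_y$ be the closed ideal of $\cC$ spanned by the morphisms $f\otimes z$ with $z\in Z$ and $z(y)=0$.
The quotient by $J_y$ is a $\Cstar$ category.
We write $f_y\in\cC(a\to b)_y$ for the image of $f$.

\begin{lem}\label{lem:finite}
The algebra $\End(c)_y$ contains at most $\|\ev\|^2\|\coev\|^2$ pairwise orthogonal nonzero positive elements.
Hence it is finite dimensional, and so is every $\cC(a\to b)_y$.
\end{lem}
\begin{proof}
The functional $f\mapsto L_D(f)(y)$ descends to a positive functional on $\End(c)_y$ of norm at most $\|\ev\|^2$.
By Lemma \ref{lem:duals}(1), its value on a positive element of norm one is at least $\|\coev\|^{-2}$.
This gives the bound.
An infinite dimensional $\Cstar$-algebra contains infinitely many pairwise orthogonal nonzero positive elements, so $\End(c)_y$ is finite dimensional.
For the last claim take $c=a\oplus b$.
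\end{proof}

The left action $z\mapsto(z\otimes\id_c)_y$ takes values in the center of $\End(c)_y$.
It therefore has the form $\sum_xz(x)e^c_{xy}$ for orthogonal central projections $e^c_{xy}$ with sum $1$, only finitely many of which are nonzero.
These projections are natural in $c$.
So we get decompositions $\cC(a\to b)_y=\bigoplus_x\cC(a\to b)_{xy}$ and $f_y=\sum_xf_{xy}$.

Let $\cF_{xy}$ be the projection completion of the category with morphism spaces $\cC(a\to b)_{xy}$.
Its objects are the pairs $(c,p)$ with $p\leq e^c_{xy}$ a projection, and we put $c_{xy}:=(c,e^c_{xy})$.
For $f\in\cC(a\to a')_{xy}$ and $g\in\cC(b\to b')_{yw}$, choose morphisms $\tilde f,\tilde g$ of $\cC$ with $\tilde f_y=f$ and $\tilde g_w=g$, and set
$$
f\odot g:=(\tilde f\otimes\tilde g)_w,\qquad (a,p)\odot(b,q):=(a\otimes b,p\odot q).
$$

\begin{prop}\label{prop:fiber}
The categories $\cF_{xy}$ and the product $\odot$ form a rigid $\Cstar$ 2-category $\cF$ with object set $\Omega$ and simple units.
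For morphisms $f,g$ and objects $a,b$ of $\cC$,
\begin{equation}\label{eq:matrix}
(f\otimes g)_{xw}=\sum_yf_{xy}\odot g_{yw},\qquad (a\otimes b)_{xw}=\bigoplus_ya_{xy}\odot b_{yw}.
\end{equation}
A dual $D$ of $c$ induces duals $D_{xy}$ of $c_{xy}$, with underlying objects $(c^\vee)_{yx}$, such that
\begin{equation}\label{eq:sumtraces}
L_D(f)(y)=\sum_xL_{D_{xy}}(f_{xy}),\qquad R_D(f)(x)=\sum_yR_{D_{xy}}(f_{xy}).
\end{equation}
Moreover, $(f^\vee)_{yx}=(f_{xy})^\vee$ and $(D_a\otimes D_b)_{xw}=\bigoplus_y(D_a)_{xy}\odot(D_b)_{yw}$.
\end{prop}
\begin{proof}
\underline{Step 1: The product.}
Tensoring on the left preserves $J_w$, so $f\odot g$ does not depend on $\tilde g$.
If $z(y)=0$, then $(z\otimes\tilde g)_w=z(y)g=0$, and so $(k\otimes z\otimes\tilde g)_w=0$ for every morphism $k$.
Hence $f\odot g$ does not depend on $\tilde f$ either.
Since $z\otimes\tilde f-z(x)\tilde f\in J_y$, the same observation shows that $f\odot g$ lies in the $xw$ summand.

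Composites and adjoints of lifts are lifts of the composites and adjoints, and $\tilde f\otimes\tilde g$ is a lift of $f\odot g$.
So associativity, the unit laws, the interchange law and compatibility with $\dag$ are inherited from $\cC$.
The unit $1_{yy}$ has endomorphism algebra $Z_y=\bbC$.
Expanding first $g_w=\sum_yg_{yw}$ and then $f_y=\sum_xf_{xy}$ gives \eqref{eq:matrix}.

\underline{Step 2: Duals.}
By \eqref{eq:matrix}, $\ev_y$ is a sum over $x$ of maps $\ev^{xy}:(c^\vee)_{yx}\odot c_{xy}\to1_{yy}$.
Likewise $\coev_x$ is a sum over $y$ of maps $\coev^{xy}:1_{xx}\to c_{xy}\odot(c^\vee)_{yx}$.
The $xy$ component of the zig-zag equation for $c$ reads
$$
\sum_{x',y'}(e^c_{xy}\odot\ev^{x'y})(\coev^{xy'}\odot e^c_{xy})=e^c_{xy}.
$$
The right factor maps into $c_{xy'}\odot(c^\vee)_{y'x}\odot c_{xy}$, while the left factor is supported on $c_{xy}\odot(c^\vee)_{yx'}\odot c_{x'y}$.
So only the term with $(x',y')=(x,y)$ survives.
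The other zig-zag equation is handled in the same way, and $D_{xy}:=((c^\vee)_{yx},\ev^{xy},\coev^{xy})$ is a dual of $c_{xy}$.
The remaining formulas follow from the same expansion by \eqref{eq:matrix}.
Every 1-morphism of $\cF$ is a subobject of some $c_{xy}$, so $\cF$ is rigid.
\end{proof}

Since $c_{xy}\neq0$ exactly when $(c^\vee)_{yx}\neq0$, the matrix $(c_{xy})$ has finitely many nonzero entries in each row, as well as in each column.

\subsection{The spectrum and the universal grading groupoid}

Let $S$ be a set of representatives of the simple 1-morphisms of $\cF$.
For $s\in\cF_{xy}$, put $\ell(s):=x$ and $r(s):=y$, and let $H_s(c)$ be the finite dimensional Hilbert space $\cF(s\to c_{xy})$.
A morphism $f:a\to b$ induces maps $f(s):H_s(a)\to H_s(b)$, and
\begin{equation}\label{eq:fiber}
\cC(a\to b)_y=\bigoplus_{r(s)=y}B(H_s(a),H_s(b)).
\end{equation}
An irreducible representation of $\End(c)$ is scalar on the central subalgebra $\id_c\otimes Z$, so it factors through some $\End(c)_y$.
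Hence $S_c:=\{s:H_s(c)\neq0\}$ is the spectrum of the $\Cstar$-algebra $\End(c)$, and $\|f\|=\sup_s\|f(s)\|$ for every morphism $f$.

Give $S$ the topology generated by the sets $\{s:f(s)\neq0\}$.
For $f:a\to b$, the intersection of this set with $S_c$ is the union over $g:c\to a$ of the sets $\{s:(g^\dag f^\dag fg)(s)\neq0\}$.
Thus the $S_c$ form an open cover of $S$, and each carries its Jacobson topology.

\begin{defn}
The \emph{universal grading groupoid} $\cU$ has object set $\Omega$, one generator $[s]$ from $r(s)$ to $\ell(s)$ for each $s\in S$, and the relations $[u]=[s][t]$ whenever $u$ is a summand of $s\odot t$.
Composable simples have nonzero product and $[\overline s]=[s]^{-1}$, so $S\to\cU$ is onto.
We give $\cU$ the quotient topology, and we regard homomorphisms out of $\cU$ as functions on $S$.
\end{defn}

\begin{defn}
A \emph{field} from $a$ to $b$ is an arbitrary family of operators $h(s):H_s(a)\to H_s(b)$, or equivalently a family of elements $h_{xy}\in\cC(a\to b)_{xy}$.
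With the tensor product \eqref{eq:matrix}, fields are the morphisms of a monoidal dagger category $\hC\supset\cC$ with the same objects as $\cC$.
A function $\theta:S\to\bbC$ defines \emph{scalar fields} $\theta_c$ by $\theta_c(s):=\theta(s)\id_{H_s(c)}$.
\end{defn}

The field $\theta_a\otimes\theta_b$ acts by $\theta(s)\theta(t)$ on each summand $s\odot t$.
So $\theta:S\to\bbC^\times$ is a homomorphism on $\cU$ if and only if $\theta_{a\otimes b}=\theta_a\otimes\theta_b$ for all $a,b$.

\begin{lem}\label{lem:fields}
\mbox{}
\begin{enumerate}[(1)]
\item Let $h$ be a field from $c$ to $c$. Suppose that for each $y\in\Omega$ there is an $f\in\End(c)$ with $f_y=h_y$ and $\|(h-f)_w\|\to0$ as $w\to y$. Then $h\in\End(c)$.
\item If $f\in\End(c)$ and every $f(s)$ is invertible, then $f$ is invertible.
\item A function $\theta:S\to\bbC$ is continuous if and only if $\theta_c\in\End(c)$ for all $c$.
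\end{enumerate}
\end{lem}
\begin{proof}
For (1), fix $\varepsilon>0$.
Cover $\Omega$ by finitely many open sets on which $\|(h-f_i)_w\|<\varepsilon$, with $f_i\in\End(c)$, and let $(z_i)$ be a subordinate partition of unity.
Then $\sum_if_i\otimes z_i$ is uniformly within $\varepsilon$ of $h$, and $\End(c)$ is complete.
Part (2) holds because an element of a unital $\Cstar$-algebra is invertible once it is invertible in every irreducible representation.
Part (3) is the Dauns--Hofmann theorem \cite[Thm.~A.34]{RW98}, which identifies the center of $\End(c)$ with the continuous functions on the quasi-compact space $S_c$.
\end{proof}

\subsection{The density of a dual}\label{sec:density}

\begin{prop}\label{prop:density}
For each dual $D$ of $c$ there is a unique positive invertible field $\Delta_D$ such that, for all $f\in\End(c)$,
\begin{equation}\label{eq:density}
L_D(f)(y)=\sum_{r(s)=y}d(s)\Tr\big(\Delta_D(s)f(s)\big),\qquad
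R_D(f)(x)=\sum_{\ell(s)=x}d(s)\Tr\big(\Delta_D(s)^{-1}f(s)\big).
\end{equation}
The fields $\Delta_D^{\pm1}$ are bounded, and two duals are unitarily equivalent if and only if they have the same $\Delta$. Moreover,
$$
\Delta_{gD}=g\Delta_Dg^\dag,\qquad
\Delta_{D_a\oplus D_b}=\Delta_{D_a}\oplus\Delta_{D_b},\qquad
\Delta_{D_a\otimes D_b}=\Delta_{D_a}\otimes\Delta_{D_b}.
$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:duals}(4) applied in $\cF$, the dual $D_{xy}$ is unitarily equivalent to $kD^{\rm st}$, where $D^{\rm st}$ is standard and $k$ is invertible.
Put $(\Delta_D)_{xy}:=kk^\dag$.
Then $L_{D_{xy}}=\tr(kk^\dag\,\cdot\,)$ and $R_{D_{xy}}=\tr((kk^\dag)^{-1}\,\cdot\,)$, so \eqref{eq:sumtraces} gives \eqref{eq:density}.

By \eqref{eq:fiber}, $L_D$ and $\Delta_D$ determine each other.
This proves uniqueness and, with Lemma \ref{lem:duals}(3), the claim about unitary equivalence.
Taking $f=\id$ and using $d(s)\geq1$ gives $\Delta_D\leq\|\ev\|^2$ and $\Delta_D^{-1}\leq\|\coev\|^2$.
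The formulas for $gD$ and for direct sums are read off from \eqref{eq:density}.
The last formula follows from Proposition \ref{prop:fiber}, the identity $(kD)\odot(k'D')=(k\odot k')(D\odot D')$, and the fact that sums and products of standard duals are standard.
\end{proof}

We call $\Delta_D$ the \emph{density} of $D$, and we call $D$ \emph{balanced} if $\Delta_D=1$.
The density is a morphism of $\hC$, but it need not be a morphism of $\cC$.

\section{Pivotal structures and unitary dual functors}

\begin{defn}
A function $\theta:S\to\bbC^\times$ is \emph{regular} if $\theta_c\Delta_D^{-1}\in\End(c)$ for every $c\in\cC$ and every dual $D$ of $c$.
\end{defn}

By Lemma \ref{lem:duals}(4) and Proposition \ref{prop:density}, it suffices to test one dual of each object, and the condition passes from an object to its summands.

\subsection{Pivotal structures}

Fix a dual functor $\vee$, given by duals $D_c$ with densities $\Delta_c$.
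Every pivotal structure is equivalent to exactly one whose dual functor is $\vee$, and equivalent pivotal structures have the same traces
$$
\tr^\varphi_L(f):=\ev_c(\id\otimes f\varphi_c^{-1})\coev_{c^\vee},\qquad
\tr^\varphi_R(f):=\ev_{c^\vee}(\varphi_cf\otimes\id)\coev_c.
$$

\begin{prop}\label{prop:pivotal}
The formula $\varphi_c^{-1}\kappa_c=\theta_c\Delta_c^{-1}$ defines a bijection between natural isomorphisms $\varphi:\id\Rightarrow\vee\circ\vee$ and regular functions $\theta$. Under this bijection,
\begin{equation}\label{eq:pivtrace}
\tr^\varphi_L(f)(y)=\sum_{r(s)=y}\theta(s)d(s)\Tr f(s),\qquad
\tr^\varphi_R(f)(x)=\sum_{\ell(s)=x}\theta(s)^{-1}d(s)\Tr f(s),
\end{equation}
and $\varphi$ is monoidal if and only if $\theta$ is a homomorphism on $\cU$.
\end{prop}
\begin{proof}
Start with any family of isomorphisms $\varphi_c:c\to c^{\vee\vee}$.
This is the same as a family of invertible elements $h_c:=\varphi_c^{-1}\kappa_c\in\End(c)$.
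Put $\Theta_c:=h_c\Delta_c$, and use \eqref{eq:kappa} to write
$$
\eta_c:=(\id\otimes\varphi_c^{-1})\coev_{c^\vee}=(\id\otimes h_c)\ev_c^\dag.
$$
Then $\tr_L^\varphi(f)=L_{D_c}(fh_c)$ and $\tr_R^\varphi(f)=R_{D_c}(h_c^{-1}f)$.
So these traces are given by \eqref{eq:density} with $\Theta_c$ in place of $\Delta_D$.

\underline{Step 1: Naturality.}
For $f:a\to b$ we have $(f^\vee\otimes\id)\coev_{b^\vee}=(\id\otimes f^{\vee\vee})\coev_{a^\vee}$.
Hence $f^{\vee\vee}\varphi_a=\varphi_bf$ is equivalent to
\begin{equation}\label{eq:natural}
(\id\otimes f)\eta_a=(f^\vee\otimes\id)\eta_b.
\end{equation}
Compose both sides with $\ev_a(\id\otimes g)$.
By Lemma \ref{lem:duals}(2), equation \eqref{eq:natural} holds if and only if $\tr^\varphi_L(gf)=\tr^\varphi_L(fg)$ for all $g:b\to a$.
By \eqref{eq:fiber}, $\varphi$ is therefore natural if and only if $T\Theta_a(s)=\Theta_b(s)T$ for all $a,b,s$ and all linear maps $T:H_s(a)\to H_s(b)$.
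This says exactly that there is a function $\theta$ with $\Theta_c=\theta_c$ for all $c$.

In that case $\theta$ is regular and \eqref{eq:pivtrace} holds.
Conversely, a regular $\theta$ gives elements $h_c=\theta_c\Delta_c^{-1}$ of $\End(c)$, and these are invertible by Lemma \ref{lem:fields}(2).

\underline{Step 2: Monoidality.}
The tensorator $\mu_{a,b}:a^{\vee\vee}\otimes b^{\vee\vee}\to(a\otimes b)^{\vee\vee}$ of $\vee\circ\vee$ is characterized by
$\coev_{(a\otimes b)^\vee}=(\nu_{a,b}\otimes\mu_{a,b})(\id\otimes\coev_{a^\vee}\otimes\id)\coev_{b^\vee}$.
Hence $\varphi_{a\otimes b}=\mu_{a,b}(\varphi_a\otimes\varphi_b)$ is equivalent to
$$
\eta_{a\otimes b}=(\nu_{a,b}\otimes\id)(\id\otimes\eta_a\otimes\id)\eta_b.
$$
By Lemma \ref{lem:duals}(2) again, this holds if and only if
$L_{D_{a\otimes b}}(fh_{a\otimes b})=L_{D_a\otimes D_b}(f(h_a\otimes h_b))$ for all $f\in\End(a\otimes b)$.
By Proposition \ref{prop:density} and \eqref{eq:fiber}, this means $\Theta_{a\otimes b}=\Theta_a\otimes\Theta_b$.
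\end{proof}

\subsection{Unitary dual functors}

\begin{prop}\label{prop:unitary}
A dual functor commutes with $\dag$ if and only if there is a function $\theta:S\to\bbR_{>0}$ with $\Delta_c=\theta_c$ for all $c$.
It is unitary if and only if, in addition, $\theta$ is a homomorphism.
A positive function $\theta$ arises in this way if and only if it is regular, and it determines the dual functor up to unitary equivalence.
\end{prop}
\begin{proof}
Take $\varphi=\kappa$ in the previous proof, so that $\eta_c=\ev_c^\dag$ and $\Theta_c=\Delta_c$.
The adjoint of \eqref{eq:natural} is then $\ev_a(\id\otimes f^\dag)=\ev_b(f^{\vee\dag}\otimes\id)$, which says that $f^{\dag\vee}=f^{\vee\dag}$.
So the first claim follows from Step 1 of that proof.
By Proposition \ref{prop:density}, $\nu_{a,b}$ is unitary if and only if $\Delta_{a\otimes b}=\Delta_a\otimes\Delta_b$, which gives the second claim.

If $\Delta_c=\theta_c$ for all $c$, then $\theta$ is clearly regular.
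Conversely, let $\theta>0$ be regular, and let $D$ be any dual of $c$.
Then $g:=(\theta_c\Delta_D^{-1})^{1/2}$ is an invertible element of $\End(c)$, and $\Delta_{gD}=\theta_c$.
Uniqueness is part of Proposition \ref{prop:density}.
\end{proof}

It remains to express regularity in terms of scalar functions on $\Omega$.

\begin{prop}\label{prop:admissible}
A homomorphism $\pi:\cU\to\bbR_{>0}$ is admissible if and only if $\pi^{1/2}$ is regular.
\end{prop}
\begin{proof}
Let $D$ be a dual of $c$. By \eqref{eq:density}, $(\coev^\dag\coev)(x)=\sum_{\ell(s)=x}\rho_D(s)$, where
\begin{equation}\label{eq:rho}
\rho_D(s):=d(s)\Tr\big(\Delta_D(s)^{-1}\big).
\end{equation}
Extend $L_D$ to fields by \eqref{eq:density}, and let $h$ be the positive field $\pi_c^{1/2}\Delta_D^{-1}$.
The two functions in \eqref{eq:admissible} are then $L_D(hf)$ and $L_D(h^2)$.
They are continuous if $h\in\End(c)$.

Conversely, suppose that they are continuous for all $f\in\End(c)$.
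Given $y\in\Omega$, use \eqref{eq:fiber} to choose a self-adjoint $f\in\End(c)$ with $f_y=h_y$.
The function
$$
L_D\big((h-f)^2\big)=L_D(h^2)-2\operatorname{Re}L_D(hf)+L_D(f^2)
$$
is continuous and vanishes at $y$.
Lemma \ref{lem:duals}(1), applied in the quotient $\End(c)_w$, gives
$$
\|(h-f)_w\|^2\leq\|\coev\|^2\,L_D\big((h-f)^2\big)(w).
$$
Hence $h\in\End(c)$ by Lemma \ref{lem:fields}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:pivotal}, equivalence classes of pivotal structures correspond to regular homomorphisms $\theta:\cU\to\bbC^\times$.
By \eqref{eq:pivtrace} and \eqref{eq:fiber}, this correspondence does not depend on $\vee$, and the pseudounitary structures are those with $\theta>0$.
By Proposition \ref{prop:unitary}, the positive regular homomorphisms also classify unitary dual functors.
By Proposition \ref{prop:admissible}, $\theta\mapsto\pi=\theta^2$ identifies them with the admissible homomorphisms.
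Note that $\pi(s)$ is the ratio of the left and right dimensions of $s$ in \eqref{eq:pivtrace}, as in \cite{Pen20}.

If $\theta$ is regular, then another function $\theta':S\to\bbC^\times$ is regular if and only if $(\theta'/\theta)_c\in\End(c)$ for all $c$.
By Lemma \ref{lem:fields}(3), this means that $\theta'/\theta$ is continuous.
This gives the torsor structure.

Finally, if $\theta$ is regular, then so is $|\theta|$, because $|\theta|_c\Delta_D^{-1}$ is the absolute value of $\theta_c\Delta_D^{-1}\in\End(c)$.
So the regular homomorphisms are exactly the products of a positive regular homomorphism and a continuous homomorphism to $U(1)$.
This proves the remaining assertions.
\end{proof}

\subsection{Bi-involutive structures}

A \emph{bi-involutive structure} \cite{HP17} is a conjugate-linear dagger functor $c\mapsto\overline c$, together with a unitary anti-monoidal tensorator and a compatible unitary monoidal natural isomorphism $c\to\overline{\overline c}$.
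A unitary dual functor on a monoidal dagger category induces one, with $\overline f=f^{\dag\vee}$ and structure maps $\nu$ and $\kappa$; see \cite[\S3.5]{Pen20} and \cite[\S7.3]{Sel11}.

\begin{lem}\label{lem:modular}
Let $D_a,D_b$ be duals of $a,b$ with densities $\Delta_a,\Delta_b$.
For $f\in\cC(a\to b)$ and $t\in\bbR$, the field $\Delta_b^tf\Delta_a^{-t}$ lies in $\cC(a\to b)$.
\end{lem}
\begin{proof}
Define $f'\in\cC(a\to b)$ by $(\id\otimes f')\ev_a^\dag=(f^\vee\otimes\id)\ev_b^\dag$.
Then $L_{D_a}(gf')=L_{D_b}(fg)$ for all $g:b\to a$, so $f'=\Delta_bf\Delta_a^{-1}$ by \eqref{eq:density}.
Thus the operator $T:h\mapsto\Delta_bh\Delta_a^{-1}$ on the Banach space of bounded fields preserves the closed subspace $\cC(a\to b)$.

This operator is a product of two commuting operators with strictly positive spectrum, so its spectrum is a compact subset of some interval $(0,M]$.
The series $M^t\sum_n\binom tn(T/M-1)^n$ therefore converges in norm, and its sum preserves $\cC(a\to b)$.
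Diagonalizing $\Delta_a(s)$ and $\Delta_b(s)$ shows that the sum is $h\mapsto\Delta_b^th\Delta_a^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
For a dual $D$ in $\cC$, put $D^0:=\Delta_D^{-1/2}D$.
This is a dual in $\hC$ whose components are all standard.
Choose duals $D_c$ in $\cC$.
By Fact \ref{fact:LR}, applied componentwise, the $D_c^0$ define a unitary dual functor on $\hC$, and hence a bi-involutive structure on $\hC$.
We show that this structure restricts to $\cC$.

Let $D_a,D_b$ be any duals in $\cC$.
The transpose of $f\in\cC(a\to b)$ with respect to $D_a^0$ and $D_b^0$ is
\begin{equation}\label{eq:corrected}
\big(\Delta_b^{-1/2}f\Delta_a^{1/2}\big)^\vee,
\end{equation}
where $\vee$ refers to $D_a$ and $D_b$.
It lies in $\cC$ by Lemma \ref{lem:modular}.
Taking $f=\id$, we see that for any two duals $D,D'$ of one object of $\cC$, the unitary comparison map between $D^0$ and $(D')^0$ lies in $\cC$.

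Both structure maps are comparison maps of this kind.
For the tensorator, this is because $D_a^0\otimes D_b^0=(D_a\otimes D_b)^0$.
For $\kappa$, we need $(D^0)^\dag=(D^\dag)^0$.
Let $k$ be the transpose of $\Delta_D^{-1/2}$ with respect to $D^0$, which is positive by Fact \ref{fact:LR}.
Then $\coev=(\id\otimes k)\coev^0$, so $D^\dag=k\,(D^0)^\dag$.
Hence $\Delta_{D^\dag}=k^2$ and $(D^\dag)^0=(D^0)^\dag$.

We have thus obtained a bi-involutive structure on $\cC$.
For another choice of duals, the comparison maps lie in $\cC$ and give a canonical unitary equivalence.

Suppose finally that the $D_c$ form a unitary dual functor, so that $\Delta_c=\theta_c$ for a homomorphism $\theta$.
Then \eqref{eq:corrected} equals $f^\vee$.
The duals $D_a\otimes D_b$ and $D_{a\otimes b}$ have the same density.
So do $D_c^\dag$ and $D_{c^\vee}$, because $\theta(\overline s)=\theta(s)^{-1}$.
By \eqref{eq:corrected}, passing to the duals $D^0$ therefore changes neither $\nu$ nor $\kappa$.
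\end{proof}

\section{Balanced duals}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to show that $\Delta_D\in\End(c)$ for every dual $D$ of every $c$.
Indeed, the constant function $1$ is then regular, and Theorem \ref{thm:A} gives the rest.

\underline{Step 1: (a) implies (b).}
In the von Neumann algebra $M=\End(1\oplus c)$, let $e$ and $q_0$ be the projections onto $1$ and $c$.
The projection $e$ is abelian.
So for every projection $q\in M$, with central support $z(q)$, the projection $ez(q)$ is subequivalent to $q$ \cite[Prop.~6.4.6]{KR86}.
Inductively choose partial isometries $w_k\in q_0Me=\cC(1\to c)$ with
$$
w_k^\dag w_k=ez(q_{k-1}),\qquad w_kw_k^\dag\leq q_{k-1},\qquad q_k:=q_{k-1}-w_kw_k^\dag.
$$
The projections $w_k^\dag w_k\in Z$ decrease.
If $w_k\neq0$, pick $y$ with $(w_k^\dag w_k)(y)=1$.
Then the projections $(w_iw_i^\dag)_y$ for $i\leq k$ are nonzero and pairwise orthogonal.
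By Lemma \ref{lem:finite}, $w_{k+1}=0$ for some $k$.
This means that $q_kMe=0$, so $\xi=\sum_{i\leq k}w_i(w_i^\dag\xi)$ for all $\xi\in\cC(1\to c)$.

\underline{Step 2: The case (b).}
The map $f\mapsto(\id\otimes f)\ev^\dag$ identifies $\End(c)$, with the inner product $L_D(f^\dag g)$, with the Hilbert $Z$-module $\cC(1\to c^\vee\otimes c)$.
An algebraically finitely generated Hilbert module over a unital $\Cstar$-algebra has a finite Parseval frame \cite{FL02}.
(In case (a), Step 1 produces one.)
Treating $\cC(1\to c\otimes c^\vee)$ in the same way, we obtain finite families $(u_i)$ and $(v_j)$ in $\End(c)$ such that
$$
L_D(f^\dag f)=\sum_i|L_D(u_i^\dag f)|^2,\qquad R_D(f^\dag f)=\sum_j|R_D(v_j^\dag f)|^2\qquad\text{for all }f\in\End(c).
$$

Evaluate the first identity at $y$.
It says that the $(u_i)_y$ form a Parseval frame of $\bigoplus_{r(s)=y}B(H_s(c))$ for the inner product $\sum_sd(s)\Tr(\Delta_D(s)f(s)^\dag g(s))$.
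Since $(f,g)\mapsto f^\dag g$ is sesquilinear, the sum $\sum_i(u_i^\dag u_i)_y$ is the same for all Parseval frames.
We compute it with the orthonormal basis $d(s)^{-1/2}E_{kl}\Delta_D(s)^{-1/2}$, where the $E_{kl}$ are matrix units of $B(H_s(c))$.
The result is that $U:=\sum_iu_i^\dag u_i\in\End(c)$ satisfies
$$
U(s)=\frac{\dim H_s(c)}{d(s)}\,\Delta_D(s)^{-1}.
$$

The algebra $\End(c)$ also maps onto $\bigoplus_{\ell(s)=x}B(H_s(c))$, since this is a finite sum of inequivalent irreducible representations.
The same computation for $R_D$ shows that $V:=\sum_jv_j^\dag v_j\in\End(c)$ satisfies
$$
V(s)=\frac{\dim H_s(c)}{d(s)}\,\Delta_D(s).
$$
By Lemma \ref{lem:fields}(2), $U$ is invertible, and so
\begin{equation}\label{eq:frames}
\Delta_D=(U^{-1}V)^{1/2}\in\End(c).
\end{equation}

\underline{Step 3: The case (c).}
Here $\cF_{xy}=0$ for $x\neq y$.
Amenability of $\cF_{yy}$ says that the dimension $d(m)=\tr(\id_m)$ of each object is the norm of its fusion matrix. Equivalently,
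$$
d(m)^2=\sup_n\big(\dim\Hom(1,(m\odot\overline m)^{\odot n})\big)^{1/n}.
$$
For each $b\in\cC$, the function $w\mapsto\dim\cC(1\to b)_w$ is lower semicontinuous, because Gram determinants are continuous.
Hence $w\mapsto d(c_{ww})$ is lower semicontinuous.

Fix $y$, and lift $(\Delta_D)_y^{-1/2}$ to a positive invertible $g\in\End(c)$.
Then $\Delta':=\Delta_{gD}=g\Delta_Dg$ satisfies $\Delta'_y=1$. We have
$$
\|\Delta'_w+(\Delta'_w)^{-1}-2\|\leq\tr\big(\Delta'_w+(\Delta'_w)^{-1}-2\big)=L_{gD}(\id)(w)+R_{gD}(\id)(w)-2d(c_{ww}).
$$
The right side is upper semicontinuous and vanishes at $y$.
So $\|(\Delta_D-g^{-2})_w\|\to0$ as $w\to y$, and Lemma \ref{lem:fields}(1) applies.
\end{proof}

\begin{rem}
Balanced duals are closed under direct sums and tensor products.
So, for $D$ balanced, the operator $z\mapsto R_D(\id_c\otimes z)$ on $Z$ is additive and multiplicative in $c$.
It extends the matrix dimension of \cite{GL19} to arbitrary $\Wstar$ centers; compare \cite[Problem~4.3]{Gio19}.
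Already for finite $\Omega$, balanced duals differ from the norm-minimizing solutions of \cite{GL19}, which are not closed under tensor products.
\end{rem}

\subsection{Functoriality of $L^2$}

Dualizable Hilbert space bimodules over von Neumann algebras, with Connes fusion $\boxtimes$, form a rigid $\Cstar$ 2-category satisfying (a).
We may apply Theorem \ref{thm:B} to any set of algebras.
By \eqref{eq:frames}, whether a dual is balanced does not depend on the set chosen.

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $\alpha:A\to B$ be finite.
Choose a balanced dual of $X_\alpha:={}_AL^2B_B$, with coevaluation $\coev_\alpha:L^2A\to X_\alpha\boxtimes_BX_\alpha^\vee$.
Left multiplication by $b\in B$ is a right $B$-linear operator on $X_\alpha$, so we may define
$$
E_\alpha(b):=\coev_\alpha^\dag(b\boxtimes\id)\coev_\alpha\in\End(L^2A_A)=A.
$$
Balanced duals are unitarily equivalent, so $E_\alpha$ depends only on $\alpha$.
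It is normal, positive and $A$-bimodular.
It is faithful, because $(b\boxtimes\id)\coev_\alpha=0$ implies $b=0$ by the zig-zag equation.

\underline{Step 1: The map $\sqrt\phi\mapsto\sqrt{\phi\circ E_\alpha}$ extends to a bounded linear map.}
The element $z:=E_\alpha(1)$ is central in $A$. Let $p$ be its support.
By faithfulness, $\ker\alpha=(1-p)A$.
By Lemma \ref{lem:duals}(1), $1\leq\|\ev\|^2\alpha(z)$, so $z$ is invertible in $pA$.
Thus $E:=z^{-1}E_\alpha$ is a faithful normal conditional expectation of $B$ onto $pA\cong\alpha(A)$.

Such an expectation embeds the standard form of $pA$ into that of $B$, by an isometry $W$ which preserves positive cones and satisfies $W^*bW=E(b)$; see \cite[\S\S IX.1, IX.4]{Tak03}.
Hence $W\sqrt\phi=\sqrt{\phi\circ E}$ for positive normal functionals $\phi$ on $pA$.
The operator $L^2(\alpha):=Wz^{1/2}:L^2A\to L^2B$ therefore sends $\sqrt\phi$ to $\sqrt{\phi\circ E_\alpha}$ for every positive normal functional $\phi$ on $A$.
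These vectors span $L^2A$.

\underline{Step 2: Functoriality.}
Clearly $E_{\id}=\id$.
Let $\beta:B\to C$ be finite.
The unitor identifies $X_\alpha\boxtimes_BX_\beta$ with $X_{\beta\alpha}$, and the product of the two balanced duals is balanced.
By naturality of the unitor, its coevaluation is $(\coev_\beta\boxtimes\id_{X_\alpha^\vee})\coev_\alpha$.
So for $t\in C$,
$$
E_{\beta\alpha}(t)=\coev_\alpha^\dag\big(E_\beta(t)\boxtimes\id\big)\coev_\alpha=E_\alpha(E_\beta(t)).
$$
Hence $L^2(\beta\alpha)=L^2(\beta)L^2(\alpha)$.

For finite dimensional centers, the balanced duals are the normalized duals of \cite[\S4]{BDH14}, and the functor of \cite[\S6]{BDH14} is given by the same formula $\sqrt\phi\mapsto\sqrt{\phi\circ E_\alpha}$.
\end{proof}

\section{Categories without balanced duals}

\subsection{Correspondences over the convergent sequences}

An $A$-$A$ \emph{correspondence} is a right Hilbert $A$-module with a unital left action by adjointable operators.
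Morphisms are adjointable bimodule maps.
The dualizable correspondences form a rigid tensor $\Cstar$ category under the interior tensor product.
The following construction is related to the description of Temperley--Lieb module categories by weighted graphs in \cite{DCY15}.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Realize $A$ as $C(\Omega)$, where $\Omega$ is the one point compactification of the countable discrete set $\bbN\times(\bbZ\sqcup\{*\})$.

\underline{Step 1: A dual pair.}
Let $F:=\operatorname{diag}(1,2)$ and $\Lambda_k:=\bbC\cdot(1,4^{-k})\subset\bbC^2$ for $k\in\bbZ$, so that $F^2\Lambda_{k+1}=\Lambda_k$.
Define subspaces $P_{xy}\subset\bbC^2$ for $x,y\in\Omega$ by
$$
P_{(n,k),(n,k)}:=\Lambda_k,\qquad P_{(n,k+1),(n,k)}:=\Lambda_k^\perp,\qquad P_{(n,*),(n,*)}:=P_{\infty,\infty}:=\bbC^2,
$$
and $P_{xy}:=0$ otherwise.
Put $Q_{yx}:=FP_{xy}$.
For each $y$, the decomposition $\bbC^2=\bigoplus_xP_{xy}$ is orthogonal.
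For each $x$, so is $\bbC^2=\bigoplus_yQ_{yx}$, because $F\Lambda_{k+1}\perp F\Lambda_k^\perp$.
Write $p_{xy}$ and $q_{yx}$ for the corresponding orthogonal projections.

Let $X$ and $Y$ both be the right Hilbert module $C(\Omega,\bbC^2)$, with the respective left actions
$$
(z\xi)(y):=\sum_xz(x)\,p_{xy}\,\xi(y),\qquad (z\eta)(x):=\sum_yz(y)\,q_{yx}\,\eta(x).
$$
These sections are continuous at $\infty$, since each row and column of $(P_{xy})$ has at most two nonzero entries.

Using the bases of constant sections, identify $Y\otimes_AX$ and $X\otimes_AY$ with $C(\Omega,\bbC^2\otimes\bbC^2)$.
A section of $Y\otimes_AX$ commutes with $A$ exactly when its value at each $y$ lies in $\bigoplus_xQ_{yx}\otimes P_{xy}$.
A section of $X\otimes_AY$ commutes with $A$ exactly when its value at each $x$ lies in $\bigoplus_yP_{xy}\otimes Q_{yx}$.
Consider the constant sections
$$
\ev^\dag:=\sum_iFe_i\otimes e_i\in Y\otimes_AX,\qquad \coev:=\sum_iF^{-1}e_i\otimes e_i\in X\otimes_AY.
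$$
They do not depend on the choice of the real orthonormal basis $(e_i)$.
Choosing bases adapted to the two decompositions above shows that both sections commute with $A$, so they define bimodule maps out of $A$.
Constant matrices are tensored as in the category of Hilbert spaces, where the zig-zag equations reduce to $FF^{-1}=1$.
So we have a dual $D$ of $X$, and $L_D(f)(y)=\Tr(F^2f(y))$.

\underline{Step 2: The obstruction.}
The algebra $\End(X)$ consists of the continuous maps $f:\Omega\to M_2(\bbC)$ such that $f(y)$ commutes with every $p_{xy}$.
Letting $n\to\infty$ along the points $(n,0)$ and $(n,1)$, we see that $f(\infty)$ commutes with the projections onto $\Lambda_0$ and $\Lambda_1$.
These lines are neither equal nor orthogonal, so $f(\infty)$ is a scalar.
On the other hand, the value of $f$ at any one of the isolated points $(n,*)$ is arbitrary.

Suppose that $\varphi:\id\Rightarrow\vee\circ\vee$ is a natural isomorphism.
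By the proof of Proposition \ref{prop:pivotal}, there is an invertible $h\in\End(X)$ such that $f\mapsto L_D(fh)$ is tracial.
Evaluating at $(n,*)$ shows that $h(n,*)F^2$ is a scalar for every $n$.
In the limit, $h(\infty)F^2$ is a scalar.
This is impossible, since $h(\infty)$ is a nonzero scalar and $F^2$ is not a scalar.
\end{proof}

\subsection{Degenerations of $\operatorname{Rep}SU_q(2)$}

Fix $0<q<1$, and let $\cR$ be the category of finite dimensional unitary representations of $SU_q(2)$.
We use the following standard facts \cite{NT13}.
The underlying Hilbert space $H_U$ of $U\in\cR$ is graded by weights $k\in\bbZ$, compatibly with intertwiners and tensor products, and every integer occurs as a weight.
With a suitable sign convention for the weights, the standard dual of $U$ satisfies $L(f)=\Tr(Kf)$ for all $f\in B(H_U)$, where $K$ acts by $q^k$ in weight $k$.
For intertwiners $f$, one has $\Tr(Kf)=\Tr(K^{-1}f)$.
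The universal grading group of $\cR$ is $\bbZ/2\bbZ$.

\begin{proof}[Proof of Theorem \ref{thm:D}(2) and (3)]
Fix integers $m_n\geq0$ for $n\geq1$.
Define a morphism $U\to V$ to be a sequence of linear maps $f_n:H_U\to H_V$ which converges to an intertwiner, and in which $f_n$ preserves weights modulo $m_n$.
Let $\cC$ be the projection completion of the resulting category.
It is a tensor $\Cstar$ category with center $A$.
It is rigid, because the standard duals of $\cR$ give constant duals.

Its fiber over $\infty$ is $\cR$, and its fiber over $n$ is the category of finite dimensional $\bbZ/m_n\bbZ$-graded Hilbert spaces.
The constant dual of $U$ has density $1$ over $\infty$ and density $K$ over each $n$.

Let $\theta:S\to\bbR_{>0}$ be equal to $1$ over $\infty$; this is automatic if $\theta$ is a homomorphism.
Write $\theta_n:\bbZ/m_n\bbZ\to\bbR_{>0}$ for its restriction over $n$.
By the definition of the morphisms of $\cC$,
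\begin{equation}\label{eq:criterion}
\theta\text{ is regular}\quad\Longleftrightarrow\quad\lim_{n\to\infty}\theta_n(k)=q^k\ \text{ for all }k\in\bbZ.
\end{equation}

For (2), take $m_n=n$.
The function given by $\theta_n(k)=q^k$ for $-n/2<k\leq n/2$ is regular.
By Proposition \ref{prop:unitary}, some dual functor commutes with $\dag$.
However, the only homomorphism $\cU\to\bbR_{>0}$ is the trivial one, which violates \eqref{eq:criterion}.
By Theorem \ref{thm:A}, there is no pivotal structure.

For (3), take $m_n=0$.
The homomorphisms are given by $\theta_n(k)=t_n^k$, with arbitrary $t_n>0$.
By \eqref{eq:criterion}, the unitary dual functors correspond to the sequences with $t_n\to q$.
The constant sequence $1$ is not among them.
\end{proof}

\begin{rem}
In the last example, $t_n=q^{-1}$ gives a homomorphism $\pi=\theta^2$ which is not admissible, although the first function in \eqref{eq:admissible} is continuous for every $f$.
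So the second condition in \eqref{eq:admissible} cannot be omitted.
\end{rem}

{\footnotesize
\begin{thebibliography}{BDH14}

\bibitem[BDH14]{BDH14} A.~Bartels, C.~L.~Douglas, and A.~Henriques, \emph{Dualizability and index of subfactors}, Quantum Topol. \textbf{5} (2014). arXiv:1110.5671.

\bibitem[DCY15]{DCY15} K.~De~Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem[FL02]{FL02} M.~Frank and D.~R.~Larson, \emph{Frames in Hilbert $\Cstar$-modules and $\Cstar$-algebras}, J. Operator Theory \textbf{48} (2002).

\bibitem[Gio19]{Gio19} L.~Giorgetti, \emph{Minimal index and dimension for inclusions of von Neumann algebras with finite-dimensional centers}, arXiv:1908.09121.

\bibitem[GL19]{GL19} L.~Giorgetti and R.~Longo, \emph{Minimal index and dimension for 2-$\Cstar$-categories with finite-dimensional centers}, Comm. Math. Phys. \textbf{370} (2019). arXiv:1805.09234.

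\bibitem[GY20]{GY20} L.~Giorgetti and W.~Yuan, \emph{Realization of rigid $\Cstar$-bicategories as bimodules over type $\mathrm{II}_1$ von Neumann algebras}, arXiv:2010.01072.

\bibitem[HP17]{HP17} A.~Henriques and D.~Penneys, \emph{Bicommutant categories from fusion categories}, Selecta Math. \textbf{23} (2017).

\bibitem[Hos23]{Hos23} M.~Hoshino, \emph{Equivariant covering spaces of quantum homogeneous spaces}, arXiv:2301.04975.

\bibitem[KR86]{KR86} R.~V.~Kadison and J.~R.~Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

\bibitem[LR97]{LR97} R.~Longo and J.~E.~Roberts, \emph{A theory of dimension}, $K$-Theory \textbf{11} (1997). arXiv:funct-an/9604008.

\bibitem[NT13]{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[Pen20]{Pen20} D.~Penneys, \emph{Unitary dual functors for unitary multitensor categories}, High. Struct. \textbf{4} (2020). arXiv:1808.00323.

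\bibitem[RW98]{RW98} I.~Raeburn and D.~P.~Williams, \emph{Morita equivalence and continuous-trace $\Cstar$-algebras}, Amer. Math. Soc., 1998.

\bibitem[Sel11]{Sel11} P.~Selinger, \emph{A survey of graphical languages for monoidal categories}, in: New structures for physics, Lecture Notes in Phys. 813, Springer, 2011.

\bibitem[Tak03]{Tak03} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[Wat90]{Wat90} Y.~Watatani, \emph{Index for $\Cstar$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\bibitem[Yam04]{Yam04} S.~Yamagami, \emph{Frobenius duality in $\Cstar$-tensor categories}, J. Operator Theory \textbf{52} (2004).

\bibitem[Zit07]{Zit07} P.~A.~Zito, \emph{2-$\Cstar$-categories with non-simple units}, Adv. Math. \textbf{210} (2007). arXiv:math/0509266.

\end{thebibliography}
}
\end{document}
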